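\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\db}{\bar\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\GL}{\mathrm{GL}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Closed sets of complex tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy
\maketitle

\begin{abstract}
Every proper closed subset of a closed connected orientable $3$-manifold is shown to be the set of complex tangents of a smooth embedding into $\C^3$, in any given isotopy class. In fact the complex Jacobian of the embedding can be prescribed freely outside a small ball, and the same holds for parallelisable manifolds of every dimension $n\ge3$ other than seven. The excluded case, in which every point is a complex tangent, meets an obstruction from gauge theory: there are infinitely many closed orientable $3$-manifolds of which every smooth copy in $\C^3$ is a set of uniqueness for the holomorphic functions defined near it.
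\end{abstract}

\section{Introduction}\label{sect:intro}
Let $f$ be a smooth embedding of an $n$-manifold $M$ into $\C^n$. A point $x\in M$ is a \textit{complex tangent} of $f$ if $df_x(T_xM)$ contains a complex line, and $f$ is \textit{totally real} if there is no such point. The complex tangents form a closed subset of $M$, and the first global question about them is which closed subsets occur. The empty set is governed by Gromov's $h$-principle \cite{Gr,Fo1}. For a closed orientable $3$-manifold, Kasuya and Takase \cite{KT} have realised every null-homologous link, following the work of Elgindi \cite{El1,El2} on knots in $S^3$.

We answer this question for all proper closed subsets. If $M$ is closed, connected and parallelisable, of dimension $n\ge3$ with $n\ne7$, then \textit{every} closed subset other than $M$ is the set of complex tangents of a smooth embedding into $\C^n$, and the embedding can be found in every isotopy class (Corollary~\ref{cor:sets}). This covers all closed orientable $3$-manifolds. The subset may be a wild knot, a Cantor set, a homologically essential link, or the complement of a small open ball. More precisely, the complex tangents are the zeros of the form $df_1\wedge\dots\wedge df_n$, and we can make this form equal to any given complex $n$-form outside one ball, on which neither form vanishes (Theorem~\ref{thm:main}).

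Kasuya and Takase obtain their links as singular sets of stable maps, and so their sets are always submanifolds. We solve a differential equation instead. On an arbitrary hypersurface of $\C^2$ the equation for the last coordinate is the tangential Cauchy--Riemann equation, which by Lewy's example need not have a solution even locally. Our proof arranges for it to be the ordinary $\db$-equation along a foliation by open Riemann surfaces. This is impossible on a closed manifold, but it can be done after removing a ball, and in a way compatible with an embedding (Theorem~\ref{thm:punctured}). The ball is then put back by the $h$-principle.

The ball matters. If a non-zero holomorphic function, defined on a connected neighbourhood, vanishes on an embedded closed $3$-manifold in $\C^3$, then the $3$-manifold embeds in a closed symplectic $4$-manifold (Theorem~\ref{thm:sympl}). Daemi, Lidman and Miller Eismeier \cite{DLM} have found $3$-manifolds for which this is impossible. For them the whole manifold cannot be made into a set of complex tangents by placing it in a complex hypersurface with an equation, nor by any semialgebraic embedding (Corollary~\ref{cor:unique}). We also determine which $3$-manifolds lie in regular level sets of holomorphic functions (Theorem~\ref{thm:level}). We do not settle whether some smooth embedding of the manifolds of \cite{DLM} has complex tangents everywhere; see Remark~\ref{rmk:open}.

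Throughout, manifolds, maps and forms are of class $C^\infty$, and closed manifolds are connected.

\section{Complex tangents}\label{sect:ct}
Put $\Omega=dz_1\wedge\dots\wedge dz_n$. A real $n$-plane in $\C^n$ contains a complex line exactly when $\Omega$ restricts to zero on it. Hence the complex tangents of an immersion $f\co M^n\to\C^n$ are the zeros of the complex $n$-form $f^*\Omega$, which we call the \textit{Jacobian} of $f$.

For $n=3$ the Jacobian of a generic embedding is transverse to zero, so that its zero set is a link \cite{Lai}, and this link is null-homologous \cite{KT}. Elgindi \cite{El1} introduced the method of prescribing complex tangents by solving the tangential Cauchy--Riemann equation. He did so on $S^3$ with polynomial data, and realised every knot type, with one degenerate point. After \cite{KT} he studied the complex tangent lines along a null-homologous link \cite{El3}. Recently Slapar and Strle \cite{SS} have cancelled any sublink of complex tangents which bounds a Seifert surface in the complement of the other components. All these results concern algebraic sets or submanifolds.

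\begin{definition}
A \textit{formal differential} on $M^n$ is a $\C^n$-valued $1$-form $A$ which is injective on each real tangent space. It is \textit{totally real} at the points where $A^*\Omega\ne0$. Homotopies of formal differentials are understood to pass through formal differentials.
\end{definition}

We shall use the relative $h$-principle in the following form.

\begin{theorem}[{Gromov \cite[2.4.5]{Gr}; see also \cite{Fo1} and \cite[19.4]{EM}}]\label{thm:gromov}
Let $F\co M^n\to\C^n$ be an embedding of a closed manifold, and let $B\subset M$ be a closed ball such that $F$ is totally real along $\partial B$. Suppose that $dF$ is homotopic over $B$, relative to $\partial B$, to a totally real formal differential. Then $F$ is isotopic, by an isotopy fixed outside $B$, to an embedding which is totally real on $B$.
\end{theorem}

A parallelisation of $M$ is a coframe $\theta=(\theta_1,\dots,\theta_n)$, which we regard as a formal differential with values in $\R^n\subset\C^n$. It identifies formal differentials with maps from $M$ to the space $V_n$ of real linear injections $\R^n\to\C^n$. The totally real injections form the subspace $\GL_n(\C)$. The space $V_n$ has the homotopy type of the Stiefel manifold $V_{2n,n}$. Thus it is $(n-1)$-connected, and $\pi_n(V_n)$ is $\Z$ for even $n$ and $\Z/2\Z$ for odd $n\ge3$. We also need
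\begin{equation}\label{eq:pi3}
\pi_3(V_3,\GL_3(\C))=0,
\end{equation}
for which see the proof of the lemma in \cite[\S2]{SS}.

\section{Punctured manifolds}\label{sect:punctured}
This section collects standard facts of differential topology in the form in which we use them.

\begin{definition}
Let $X$ be a compact manifold with boundary. A compact set $\Sigma\subset\Int X$ is a \textit{$k$-spine} if it is a finite union of submanifolds of dimension at most $k$, and if the identity of $X$ is isotopic, through embeddings $X\to X$, to an embedding into any given neighbourhood of $\Sigma$.
\end{definition}

Suppose that $X$ is a regular sublevel set of a Morse exhaustion function whose critical points in $X$ have index at most $k$. Then the union of the descending manifolds is a $k$-spine, and $X$ has the homotopy type of a $k$-complex. This applies with $k=2$ to strictly plurisubharmonic functions on a Stein surface. It applies with $k=n-1$ to a \textit{punctured manifold} $W=M\smallsetminus\Int B$, where $B$ is a ball in a closed $n$-manifold $M$.

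\begin{lemma}\label{lem:gp}
Let $\Sigma$ be a $k$-spine of $X$, where $k<n$, and let $\psi\co X\to\C^m$ be injective. For any map $g\co X\to\C^n$ and almost every complex $n\times m$ matrix $C$, the map $g+C\psi$ is injective on $\Sigma$. Likewise, for a homotopy $g_s$ and almost every $C$, all the maps $g_s+s(1-s)C\psi$ with $0<s<1$ are injective on $\Sigma$.
\end{lemma}

\begin{proof}
For $p\ne q$ the linear map $C\mapsto C(\psi(p)-\psi(q))$ is onto $\C^n$. The pairs $(p,q)$ of distinct points of $\Sigma$, and the triples $(p,q,s)$, form finitely many manifolds of dimension at most $2k+1<2n$. The assertions follow from Sard's theorem.
\end{proof}

\begin{proposition}\label{prop:unknot}
Any two embeddings of a punctured $n$-manifold $W$ into $\C^n$ are isotopic.
\end{proposition}

\begin{proof}
Since $V_n$ is $(n-1)$-connected and $W$ has the homotopy type of an $(n-1)$-complex, the two embeddings are joined by a regular homotopy $g_s$ \cite{Hi1}. By Lemma~\ref{lem:gp} we may assume that every $g_s$ is injective on an $(n-1)$-spine $\Sigma$. By compactness some neighbourhood of $\Sigma$ is embedded by all the $g_s$. Let $\kappa$ embed $W$ into this neighbourhood and be isotopic to the identity. Then $g_0$, $g_0\circ\kappa$, $g_1\circ\kappa$ and $g_1$ are isotopic.
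\end{proof}

\begin{proposition}\label{prop:class}
Let $\theta$ be a coframe on a closed $n$-manifold $M$, where $n\ge4$ and $n\ne7$. Then the differential of every embedding $M\to\C^n$ is homotopic to $\theta$.
\end{proposition}

\begin{proof}
By \cite{Hi1} there is a self-transverse immersion $g$ with $dg$ homotopic to $\theta$. Its normal bundle is trivial.

For even $n$, the regular homotopy class of an immersion $M\to\R^{2n}$ is determined by its normal Euler class \cite{Hi1}. This class vanishes for $g$ and for every embedding.

For odd $n$, there are two regular homotopy classes, since $[M,V_n]=\Z/2\Z$, and they are distinguished by the parity of the number of double points. For an immersion with framed normal bundle this parity is the mod $2$ Hopf invariant of the corresponding element of the stable $n$-stem \cite{KS}. It vanishes for $n\ne1,3,7$ by Adams' theorem \cite{Ad}.
\end{proof}

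\section{Leafwise holomorphic functions}\label{sect:leaf}
Let $U$ be an $n$-manifold without boundary, and let
\[
\varphi=(z,t)\co U\longrightarrow\C\times\R^{n-2}
\]
be an immersion, that is, a local diffeomorphism. We call the fibres of $t$ the \textit{leaves}. The function $z$ makes each leaf a Riemann surface, possibly disconnected. It has no compact component, because $z$ is an open map on it. We write $\db=\partial/\partial\bar z$ in the local coordinates $\varphi$, and $dt=dt_1\wedge\dots\wedge dt_{n-2}$.

\begin{definition}
A smooth function $g$ on an open subset of $U$ is \textit{leafwise holomorphic} if $\db g=0$. Equivalently, $dg$ is a linear combination of $dz,dt_1,\dots,dt_{n-2}$.
\end{definition}

The leaves can change their topology, but over a compact set they are locally a product.

\begin{lemma}\label{lem:product}
Let $K\subset U$ be compact and $\tau\in\R^{n-2}$. There are an open subset $R$ of $t^{-1}(\tau)$, an open ball $D$ centred at $\tau$, and an open embedding $e\co R\times D\to U$ such that
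\[
e(p,\tau)=p,\qquad \varphi(e(p,s))=(z(p),s),\qquad K\cap t^{-1}(D)\subset e(R\times D).
\]
\end{lemma}

\begin{proof}
Let $R$ be a relatively compact neighbourhood of $K\cap t^{-1}(\tau)$ in the leaf. The flows of the commuting vector fields $\partial/\partial t_j$ define a local diffeomorphism $e$ near $\overline R\times\{\tau\}$ with the first two properties. It is injective on this compact set, and hence on $\overline R\times D_0$ for a small ball $D_0$. The compact set $K\smallsetminus e(R\times D_0)$ misses $t^{-1}(\tau)$. It therefore misses $t^{-1}(D)$ for a smaller ball $D$.
\end{proof}

\begin{proposition}\label{prop:dbar}
Let $K\subset U$ be compact.
\begin{enumerate}
\item For every smooth function $h\co U\to\C$ there is a smooth function $g$ near $K$ with $\db g=h$.
\item There is a leafwise holomorphic map $\psi$ from a neighbourhood of $K$ to some $\C^m$ which is injective on $K$.
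\end{enumerate}
\end{proposition}

\begin{proof}
Let $K'$ be a compact neighbourhood of $K$. We apply Lemma~\ref{lem:product} to $K'$.

(1) Choose finitely many embeddings $e_j\co R_j\times D_j\to U$ such that the $D_j$ cover $t(K')$. Choose $\chi_j\in C^\infty_0(D_j)$ with $\sum\chi_j=1$ on $t(K')$. As $R_j$ has no compact component, $\db$ maps $C^\infty(R_j)$ onto itself \cite[\S25]{For}. It then maps
\[
C^\infty(R_j\times D_j)=C^\infty(R_j)\,\widehat\otimes\,C^\infty(D_j)
\]
onto itself, since the completed projective tensor product preserves surjections of Fr\'echet spaces \cite[Chapters~43 and~51]{Tr}. So there is $g_j$ on the image of $e_j$ with $\db g_j=h$. The function $\chi_j(t)g_j$, extended by zero, is smooth on $\Int K'$, because $K'\cap t^{-1}(D_j)$ lies in the image of $e_j$. Since $\db$ annihilates $\chi_j(t)$, the sum $g=\sum\chi_j(t)g_j$ solves the equation.

(2) Let $p\ne q$ be points of $K$. If $t(p)\ne t(q)$, then a component of $t$ separates them. Otherwise take $R$ and $D$ for $\tau=t(p)$. Some holomorphic function on $R$ separates $p$ and $q$ \cite[\S26]{For}. Extend it to $R\times D$ independently of the second variable, and multiply it by $\chi(t)$, where $\chi\in C_0^\infty(D)$ and $\chi(\tau)=1$. This gives a leafwise holomorphic function on $\Int K'$ separating $p$ and $q$.

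The components of $\varphi$ separate all pairs of distinct points in an open neighbourhood of the diagonal of $K\times K$. The remaining pairs form a compact set, so finitely many further functions suffice.
\end{proof}

\section{Leafwise holomorphic embeddings and complex tangents}\label{sect:model}
In this section $M$ is a closed manifold of dimension $n\ge3$ with a coframe $\theta$, and $W\subset M$ is the complement of the interior of a ball. We first embed $W$ so that all its points are complex tangents. The immersion $(z,t,0)$ has this property, and the task is to make it injective without losing the property.

\begin{proposition}\label{prop:flat}
On a neighbourhood of $W$ there are an immersion $\varphi=(z,t)$ into $\C\times\R^{n-2}=\R^n$, with $d\varphi$ homotopic to $\theta$ through coframes, and a leafwise holomorphic embedding $E=(E',E_n)$ into $\C^{n-1}\times\C$ such that
\begin{equation}\label{eq:P}
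dE'=P\cdot(dz,dt_1,\dots,dt_{n-2})^{\mathsf T},\qquad \|P-I\|<1,\qquad \operatorname{Re}\det P>0,
\end{equation}
where $P$ is a smooth function with values in complex matrices.
\end{proposition}

\begin{proof}
The complement of a point of $M\smallsetminus W$ is a connected open manifold. By Hirsch's theorem \cite{Hi2} it has an immersion $\varphi$ into $\R^n$ with $d\varphi$ homotopic to $\theta$. Take $\psi$ from Proposition~\ref{prop:dbar}(2) for $K=W$, and put
\[
E=(z,t,0)+C\psi .
\]
This map is leafwise holomorphic. For small $C$ it satisfies \eqref{eq:P} near $W$, and in particular it is an immersion there. By Lemma~\ref{lem:gp} we can choose such a $C$ so that $E$ is injective on an $(n-1)$-spine of $W$. Then $E$ embeds an open neighbourhood $N\subset W$ of the spine.

Choose an isotopy $\kappa_s$ of $M$ with $\kappa_0=\mathrm{id}$, $\kappa_s(W)\subset W$ and $\kappa_1(W)\subset N$. Replace $\varphi$ and $E$ by $\varphi\circ\kappa_1$ and $E\circ\kappa_1$. The new $E$ is leafwise holomorphic with respect to the new $\varphi$, and \eqref{eq:P} and the homotopy class of $d\varphi$ are preserved.
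\end{proof}

The Jacobian is linear in the last coordinate. Proposition~\ref{prop:flat} therefore gives every Jacobian at once.

\begin{theorem}\label{thm:punctured}
For every complex $n$-form $\omega$ on $M$ there is an embedding $f\co W\to\C^n$ with $f^*\Omega=\omega$. Moreover, $df$ extends to a formal differential $A$ on $M$ which is homotopic to $\theta$ and is totally real wherever $\omega\ne0$.
\end{theorem}

\begin{proof}
Take $\varphi$ and $E$ from Proposition~\ref{prop:flat}. After a homotopy of $\theta$ we may assume that $\theta=d\varphi$ near $W$. Put $\zeta=\theta_1+i\theta_2$, so that $\zeta=dz$ near $W$. Define $h\co M\to\C$ by
\[
\omega=h\,\zeta\wedge\theta_3\wedge\dots\wedge\theta_n\wedge\bar\zeta ,
\]
and put $a=\det P$. By Proposition~\ref{prop:dbar}(1) there is a function $g$ near $W$ with $\db g=h/a$.

For small $\varepsilon>0$ the map $(E',E_n+\varepsilon g)$ embeds $W$, because embeddings of a compact manifold form an open set. Dividing the last coordinate by $\varepsilon$, we obtain the embedding
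\[
f=(E',\ \varepsilon^{-1}E_n+g).
\]
We have $dE_1\wedge\dots\wedge dE_{n-1}=a\,dz\wedge dt$, and $E_n$ is leafwise holomorphic. Hence
\[
f^*\Omega=a\,dz\wedge dt\wedge(\db g)\,d\bar z=\omega .
\]

For the second assertion, consider on $M$ the form
\[
A_1=(\zeta,\theta_3,\dots,\theta_n,\,h\bar\zeta).
\]
Its first $n-1$ components are already injective on each real tangent space. So it is a formal differential, and it remains one while $h$ is deformed linearly to $1$. At the end of this deformation it is $\theta$ followed by a constant element of the connected group $\GL_n(\C)$. Thus $A_1$ is homotopic to $\theta$. Also $A_1^*\Omega=\omega$.

Near $W$ put $A_s=(1-s)\,df+sA_1$ for $0\le s\le1$. Its first $n-1$ components are obtained from $dz,dt_1,\dots,dt_{n-2}$ by the matrix $P_s=(1-s)P+sI$, which is invertible by \eqref{eq:P}. Hence $A_s$ is a formal differential, and
\[
A_s^*\Omega=\det P_s\cdot\Bigl(\frac{1-s}{a}+s\Bigr)\,\omega .
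\]
The factor in front of $\omega$ does not vanish, since $\operatorname{Re}a>0$. Let $\lambda\co M\to[0,1]$ be zero on $W$ and equal to $1$ outside a small neighbourhood of $W$. The form $A$ whose value at $x$ is $A_{\lambda(x)}$ has the required properties.
\end{proof}

\section{Three-manifolds in complex hypersurfaces}\label{sect:hyper}
The obvious way to make every point of a $3$-manifold $M\subset\C^3$ a complex tangent is to place $M$ in the zero set of a holomorphic function. We show that this restricts the topology of $M$. The idea of passing to an envelope of holomorphy in order to apply gauge theory is Nemirovski's \cite{Ne}, who used it for real surfaces in complex surfaces.

Recall that a connected open set $U\subset\C^3$ has an \textit{envelope of holomorphy} $\widetilde U$. This is a connected Stein manifold, with a local biholomorphism to $\C^3$, which contains $U$ as an open subset and to which all holomorphic functions on $U$ extend \cite[\S5.4]{Ho}.

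\begin{theorem}\label{thm:level}
For a closed $3$-manifold $M$ the following are equivalent.
\begin{enumerate}
\item There are an embedding $M\subset\C^3$ and a holomorphic function without critical points, defined near $M$, which vanishes on $M$.
\item $M$ embeds in a Stein surface with vanishing first Chern class.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $F$ be the function, defined on a connected neighbourhood $U$ of $M$. Extend it to $\widetilde U$. For a small regular value $c$ of the extension, $S=F^{-1}(c)$ is a closed complex submanifold of $\widetilde U$, and hence a Stein surface. Its normal bundle and $T\widetilde U$ are trivial, so $c_1(S)=0$. Since $dF\ne0$ along $M$, the flow of a vector field near $M$ moves $M$ into $S$.

Assume (2), and let $S$ be the Stein surface. By the theorem of Eliashberg and Gromov, every Stein surface has a holomorphic immersion $\iota$ into $\C^3$ (see \cite{Fo2}). Let $X$ be a regular sublevel set of a strictly plurisubharmonic Morse exhaustion function, with $M\subset\Int X$, and let $\Sigma$ be a $2$-spine of $X$. Apply Lemma~\ref{lem:gp}, with a holomorphic embedding of $S$ as $\psi$ and a small matrix $C$. We may then assume that $\iota$ is an immersion on $X$ which is injective on $\Sigma$.

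The normal bundle of $\iota$ over the Stein manifold $\Int X$ has $c_1=0$, so it is holomorphically trivial. By Cartan's Theorem~B there is a holomorphic map $v\co\Int X\to\C^3$ nowhere tangent to $\iota$. The map
\[
(p,w)\longmapsto\iota(p)+w\,v(p)
\]
is biholomorphic on a neighbourhood of $\Sigma\times\{0\}$ in $\Int X\times\C$. Move $M$ close to $\Sigma$ by an isotopy, embed it by $\iota$, and take the function $w$.
\end{proof}

If the function has critical points, several sheets of its zero set may pass through $M$. The next lemma shows that a smooth $M$ always follows one nonsingular sheet.

\begin{lemma}\label{lem:lift}
Let $S$ be a reduced complex hypersurface in a complex $3$-manifold, and let $M$ be a smooth real $3$-dimensional submanifold of the latter which is contained in $S$. Then the inclusion of $M$ lifts to an embedding into the nonsingular part of the normalisation of $S$.
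\end{lemma}

\begin{proof}
The singular set of $S$ has real dimension at most two, so the points of $M$ at which $S$ is nonsingular are dense in $M$. They are complex tangents, and by continuity so are all points of $M$.

Fix $p\in M$ and take holomorphic coordinates centred at $p$ in which $T_pM=\{z_3=0,\ \operatorname{Im}z_2=0\}$. The forms $dz_1$, $dz_2$, $d\bar z_1$ are a basis of the complexified cotangent space of $M$ at $p$. Hence Taylor series of smooth functions on $M$ at $p$ are uniquely written as formal series in $z_1,z_2,\bar z_1$. Since $dz_1\wedge dz_2\wedge dz_3=0$ on $M$, the series of $z_3|_M$ does not involve $\bar z_1$. Call it $\gamma\in\C[[z_1,z_2]]$.

Let $F_1\cdots F_r$ be a local equation of $S$, factored into pairwise non-associated irreducible germs. It vanishes on $M$, so the prime element $z_3-\gamma$ of $\C[[z_1,z_2,z_3]]$ divides one of the factors, say $F_1$. Irreducible convergent germs remain irreducible, and non-associated ones remain non-associated, in the formal power series ring \cite{Na}. Therefore $F_1$ is a formal unit times $z_3-\gamma$, and $z_3-\gamma$ does not divide $G=F_2\cdots F_r$. In particular the branch $\{F_1=0\}$ is nonsingular, and $G|_M$ has a non-zero Taylor series at $p$.

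Some derivative of $G|_M$ is thus non-zero near $p$, so that the zero set of $G|_M$ is nowhere dense there. It follows that $F_1$ vanishes on $M$ near $p$. The normalisation map has a holomorphic section over the nonsingular branch $\{F_1=0\}$, and this section lifts $M$ near $p$ into the nonsingular part. Two such local lifts agree at the points where $S$ is nonsingular, and hence on their whole common domain. The resulting lift is an embedding, because its composition with the normalisation map is one.
\end{proof}

\begin{theorem}\label{thm:sympl}
Let $M$ be a closed $3$-manifold embedded in $\C^3$. Suppose that a holomorphic function $F\not\equiv0$ on a connected neighbourhood $U$ of $M$ vanishes on $M$. Then $M$ embeds in a closed symplectic $4$-manifold.
\end{theorem}

\begin{proof}
Extend $F$ to $\widetilde U$, and let $S$ be the normalisation of its zero set. This is a normal Stein surface, so its singular points are isolated. By Lemma~\ref{lem:lift}, $M$ embeds in its nonsingular part.

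Take a smooth strictly plurisubharmonic exhaustion function $\rho$ on $S$. Choose a regular value $c>\max_M\rho$ whose level set contains no singular point. Resolve the finitely many singular points of $\{\rho\le c\}$ by blowing up an ideal supported at them, and call the result $X$. It is a compact complex surface with boundary which contains $M$.

Near the exceptional set, $X$ is embedded in the product of $S$ and a projective space. The Fubini--Study form of the latter has a potential on $X$ off the exceptional set. Cutting off this potential, we obtain a closed real $(1,1)$-form $\eta$ on $X$ which is supported near the exceptional set and equals the Fubini--Study form on a smaller neighbourhood of it. For large $C$ the form $C\,i\partial\bar\partial\rho+\eta$ is K\"ahler. Near $\partial X$ it is $C\,i\partial\bar\partial\rho$, so it makes $X$ a symplectic filling of its contact boundary. Every symplectic filling of a contact $3$-manifold embeds in a closed symplectic $4$-manifold \cite{Eli}.
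\end{proof}

\begin{theorem}[Daemi, Lidman and Miller Eismeier \cite{DLM}]\label{thm:dlm}
There are infinitely many closed orientable $3$-manifolds which embed smoothly in no closed symplectic $4$-manifold.
\end{theorem}

\begin{corollary}\label{cor:unique}
Let $M$ be one of the manifolds of Theorem~\ref{thm:dlm}, and let $f\co M\to\C^3$ be any smooth embedding. Then a holomorphic function on a connected neighbourhood of $f(M)$ is determined by its values on $f(M)$. If $f(M)$ is semialgebraic, then the totally real points of $f$ form a dense open set.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:sympl}. A smooth semialgebraic submanifold is real analytic, and $z_1,z_2,z_3$ are algebraic functions of suitable local coordinates on it. If their Jacobian vanished on a non-empty open set, they would be algebraically dependent there. A non-zero complex polynomial would then vanish on an open subset of $f(M)$, and by analyticity on all of it. This contradicts the first assertion.
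\end{proof}

The corollary is a statement about embeddings only. Every closed orientable $3$-manifold is parallelisable and so immerses in $\C^2\times\{0\}$.

\section{Closed sets of complex tangents}\label{sect:main}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $M$ be a closed parallelisable manifold of dimension $n\ge3$, $n\ne7$. Let $\omega$ be a complex $n$-form on $M$, and let $B\subset M$ be a closed ball on which $\omega$ has no zero. Then every embedding $F_0\co M\to\C^n$ is isotopic to an embedding $F$ whose Jacobian equals $\omega$ outside $B$ and has no zero on $B$. In particular,
\[
dF_1\wedge\dots\wedge dF_n=u\,\omega
\]
for a nowhere vanishing smooth function $u\co M\to\C$.
\end{theorem}

\begin{proof}
Fix a coframe $\theta$ and put $W=M\smallsetminus\Int B$. Theorem~\ref{thm:punctured} gives an embedding $f\co W\to\C^n$ with Jacobian $\omega$, and a formal differential $A$ extending $df$ which is homotopic to $\theta$ and totally real on $B$.

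By Proposition~\ref{prop:unknot}, the restriction of $F_0$ to $W$ is isotopic to $f$. Extending the isotopy to $\C^n$, we find an embedding $G\co M\to\C^n$ which is isotopic to $F_0$ and equals $f$ on $W$. It is totally real along $\partial B$. We claim that $dG$ is homotopic over $B$, relative to $\partial B$, to a totally real formal differential.

For $n=3$ the claim is \eqref{eq:pi3}, because $dG$ defines a map $(B,\partial B)\to(V_3,\GL_3(\C))$. Suppose that $n\ge4$. The maps $dG,A\co M\to V_n$ agree on $W$. The obstruction to a homotopy between them relative to $W$ is their difference class in
\[
H^n(M,W;\pi_n(V_n))=\pi_n(V_n).
\]
As $M$ is closed and orientable, this group maps isomorphically onto $H^n(M;\pi_n(V_n))$. As $V_n$ is $(n-1)$-connected, the image of the difference class is the obstruction to a free homotopy. But $dG$ is homotopic to $\theta$ by Proposition~\ref{prop:class}, and so is $A$. Hence $dG$ is homotopic to $A$ relative to $W$, which proves the claim.

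Theorem~\ref{thm:gromov} now deforms $G$, by an isotopy fixed outside $B$, into an embedding $F$ which is totally real on $B$. Define $u=1$ on $W$ and $u=F^*\Omega/\omega$ near $B$. The two definitions agree where both apply.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $M$ be as in Theorem~\ref{thm:main}, and let $Z\ne M$ be a closed subset. Then every embedding $M\to\C^n$ is isotopic to an embedding whose set of complex tangents is exactly $Z$.
\end{corollary}

\begin{proof}
Every closed set is the zero set of a smooth function $h$. Apply Theorem~\ref{thm:main} to $\omega=h\,\theta_1\wedge\dots\wedge\theta_n$ and a ball in $M\smallsetminus Z$.
\end{proof}

\begin{remark}
A null-homologous oriented link in a closed orientable $3$-manifold is the transverse zero set of a complex function. With this function as $h$, we recover the existence theorem of \cite{KT} by a generic embedding in every isotopy class. The necessity of the homological condition is proved in \cite{KT} for generic embeddings. Corollary~\ref{cor:sets} shows that genericity cannot be dropped there.

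The factor $u$ cannot be omitted in general, since a Jacobian is exact. Nor can dimension seven be included, since $S^7$ is parallelisable and has no totally real embedding into $\C^7$ \cite{Gr}. The proof does work in that dimension whenever $M$ has a coframe with even Hopf invariant.
\end{remark}

\begin{remark}\label{rmk:open}
Only the set $Z=M$ is left out by Corollary~\ref{cor:sets}. For $n=4$ it occurs too, because a closed parallelisable $4$-manifold embeds in $\R^6=\C^3\subset\C^4$ \cite{CS}. For $n=3$ it occurs whenever $M$ embeds in a Stein surface with $c_1=0$, by Theorem~\ref{thm:level}. For the manifolds of Theorem~\ref{thm:dlm}, Corollary~\ref{cor:unique} excludes all embeddings which are semialgebraic or satisfy a holomorphic equation. A real analytic embedding with complex tangents everywhere satisfies such equations locally, but they need not patch together on a neighbourhood of $M$, and our argument then does not apply. Whether these manifolds have any smooth embedding with $Z=M$ remains open.
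\end{remark}

\begin{corollary}\label{cor:three}
Every proper closed subset of a closed orientable $3$-manifold is the set of complex tangents of a smooth embedding into $\C^3$. A subset of $S^3$ is the set of complex tangents of a smooth embedding $S^3\to\C^3$ if and only if it is closed.
\end{corollary}

\begin{proof}
The first assertion is Corollary~\ref{cor:sets} for $n=3$. The whole of $S^3$ is realised by the unit sphere of $\C^2\times\{0\}$.
\end{proof}

\end{document}
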